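# The Wang–Xu extensions in infinitely many stems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu determined $\pi_{51}$ by proving a hidden $2$-extension from $h_0h_3g_2$ to $gn$, together with a hidden $\eta$-extension from $h_1g_2$ to $N$. We show that these extensions generate infinite families of hidden $2$-extensions, hidden $\eta$-extensions and nonzero $d_4$-differentials, each in constant Adams filtration. More generally, we map the stable stems near $2^j$ to the homotopy of the mod $2$ Moore spectrum, compatibly with products and Adams filtrations. The main tool is a Künneth theorem for the cohomology of the Steenrod algebra that holds in every filtration.

## 1. Introduction

Everything is $2$-complete. We write $\pi_n$ for the $n$-th stable stem, $A$ for the Steenrod algebra, $\mathrm{Ext}^{s,t}=\mathrm{Ext}_A^{s,t}(\mathbb F_2,\mathbb F_2)$, and $AF$ for Adams filtration. Classes are named as in [WX]. Let $S\xrightarrow{i}S/2\xrightarrow{p}\Sigma S$ be the cofibre sequence of the Moore spectrum.

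A permanent cycle $x\in \mathrm{Ext}^{s,n+s}$ *represents* $\alpha\in\pi_n$ if $AF(\alpha)\ge s$ and $x$ and $\alpha$ have the same image in $E_\infty^{s,n+s}$. It *detects* $\alpha$ if this image is nonzero. We write $\{x\}$ for the set of elements represented by $x$. Thus $x$ is zero or a boundary exactly when $0\in\{x\}$.

### Previous results

Wang and Xu [WX] proved that there is a hidden $\eta$-extension from $h_1g_2$ to $N$, and a hidden $2$-extension from $h_0h_3g_2$ to $gn$. With [IX], this gives $\pi_{51}=\mathbb Z/8\oplus\mathbb Z/8\oplus\mathbb Z/2$.

Stem-by-stem computations have since gone much further. Burklund [Bu] settled an extension in stem 54. Isaksen, Wang and Xu [IWX] reached stem 90, with a few listed uncertainties. Lin, Wang and Xu [LWX] computed many differentials and extensions by machine in a larger finite range.

Much less is known about infinite families in constant filtration.

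- Adams [A1] proved $d_2h_j=h_0h_{j-1}^2$.
- Mahowald [M] constructed $\eta_j\in\pi_{2^j}$, detected by $h_1h_j$. Further particular families are due to Bruner [Br] and W.-H. Lin [L1]; see also [HK].
- Burklund and Xu [BX] proved $d_4h_j^3=h_0^3g_{j-2}\neq0$ for $j\ge6$, and showed that $h_j^2$ survives to $E_5$.
- Davis [D] proved that if $x\ne0$ in $\mathrm{Ext}$, then $h_jx\neq0$ for large $j$. This concerns $E_2$ only.

One obstacle is that $\mathrm{Ext}^{s,*}$ has been completely determined only for $s\le5$ [W, L2, C]. This makes it hard to prove that a family of higher filtration is not hit by differentials.

### New results

Let $\bar\kappa_2\in\{g_2\}\subset\pi_{44}$.

**Theorem A.** *Let $j\ge10^6$. Then $h_1g_2h_j$ detects $\eta_j\bar\kappa_2$, and the following hold.*

1. *In stem $2^j+44$ there is a hidden $2$-extension from $h_1g_2h_j$ to $Nh_{j-1}^2$. The latter class detects $2\eta_j\bar\kappa_2$.*
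2. *There is a hidden $\eta$-extension from $h_1g_2h_j$ to $Nh_j$. The latter class detects $\eta\eta_j\bar\kappa_2$.*
3. *In stem $2^j+50$ there is a nonzero differential*
$$d_4\big(h_0h_3g_2\,h_j+D_1h_{j-1}^2\big)=gn\,h_{j-1}^2 .$$

The three targets have filtrations $10$, $9$ and $11$. Theorem A rests on the following general result.

**Theorem B.** *Let $m\ge2$ and $j\ge(2m+5)^3$. There are homomorphisms*
$$\phi:\pi_{2^j-2+n}\longrightarrow\pi_n(S/2),\qquad 2\le n\le m,$$
*with the following properties. Put $\partial=p\phi:\pi_{2^j-1+n}\to\pi_n$ for $1\le n<m$.*

1. *$\phi(\beta\alpha)=\phi(\beta)\alpha$ whenever both sides are defined.*
2. *$AF(\partial\beta)\ge AF(\beta)-1$.*
3. *If $h_jx$ represents $\beta$, then $x$ represents $\partial\beta$. In particular, $\partial\eta_j=\eta$.*

**Corollary C.** *Fix $x\in\mathrm{Ext}$ in a positive stem and $\alpha\in\pi_*$. For all sufficiently large $j$:*

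1. *If $x$ is neither zero nor a boundary, the same is true of $h_jx$.*
2. *If no element of $\{x\}$ is killed by $2$, then $h_jx$ supports a nonzero differential.*
3. *If $\eta\alpha\ne0$, then $\eta_j\alpha\neq0$. If $\eta^2\alpha\notin2\pi_*$, then $2\eta_j\alpha\ne0$.*
4. *Suppose that $x=h_1a$ for a permanent cycle $a$, and that $\eta\{x\}\cap2\pi_*=\emptyset$. Then $h_jx$ is nonzero in $E_\infty$ and supports a hidden $2$-extension.*

Part 1 extends the qualitative form of Davis's theorem from $E_2$ to the whole spectral sequence. The algebraic input is also new.

**Theorem D.** *Let $s\ge0$, $q\ge1$ and $|u|<2^q$. Let $T\ge0$ be divisible by $2^{q+(s+1)^3}$. Then multiplication is an isomorphism*
$$\bigoplus_{a+b=s}\mathrm{Ext}^{a,T}\otimes\mathrm{Ext}^{b,u}\xrightarrow{\ \cong\ }\mathrm{Ext}^{s,T+u}.$$

Theorem A takes the Wang–Xu extensions and some published chart data as input; these are listed in Section 6. The other results use no chart data. We have not tried to optimise the bounds on $j$, and we make no claim about the extension problems left open in [IWX].

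## 2. Proof of Theorem D

Let $A(k)$ be the subalgebra generated by $Sq^1,\dots,Sq^{2^k}$. Let $I_k\subset A$ be the right ideal generated by its elements of positive degree, so that $A/I_k=\mathbb F_2\otimes_{A(k)}A$. The passage between $A(k-1)$ and $A(k)$ below is in the spirit of [LDMA].

**Lemma 2.1.** *(a) $Sq^i\in I_k$ unless $2^{k+1}\mid i$. (b) $Sq^iI_{k-1}\subset I_k$ for all $i\ge0$ and $k\ge1$.*

*Proof.* The annihilator $R_k\subset A_*$ of $I_k$ is the subalgebra generated by the elements $\xi_n^{2^{\max(k+2-n,0)}}$, where the $\xi_n$ are Milnor's generators. Since $Sq^i$ is dual to the monomial $\xi_1^i$, part (a) follows.

Modulo $(\xi_2,\xi_3,\dots)\otimes A_*$, the coproduct is
$$\Delta\xi_n\equiv1\otimes\xi_n+\xi_1^{2^{n-1}}\otimes\xi_{n-1}.$$
Checking on generators gives $\Delta R_k\subset\mathbb F_2[\xi_1]\otimes R_{k-1}$ modulo this ideal. Hence $Sq^ia$ annihilates $R_k$ for every $a\in I_{k-1}$. ∎

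We use Priddy's Koszul resolution [Pr]. It is a free resolution $P_n=K_n\otimes A$ of the right $A$-module $\mathbb F_2$. Here $K_0=\mathbb F_2$, the spaces $K_n$ for $n>0$ lie in positive degrees, and for homogeneous $x\in K_n$,
$$d(x\otimes a)=\sum_{i\ge0}x_i\otimes Sq^ia,\qquad x_i\in K_{n-1},\quad |x_i|=|x|-i. \tag{2.1}$$
Concretely, $P$ is the subcomplex of the normalised bar resolution in which $K_n$ consists of the sums of symbols $[Sq^{i_1}|\cdots|Sq^{i_n}]$ whose inner faces are again sums of such symbols.

For a left $A$-module $M$, write $\mathrm{Tor}_b(M)=\mathrm{Tor}^A_b(\mathbb F_2,M)$.

**Lemma 2.2.** *Let $r,s\ge1$, let $M$ be concentrated in degrees $[0,2^r)$, and let $t\ge2^{r+s^2+2s}$. Suppose that $\mathrm{Tor}_b(M)_{t-2^rd}=0$ for all $b<s$ and $d\ge1$. Then $\mathrm{Tor}_s(M)_t=0$.*

*Proof.* **Step 1: finite subalgebras.** For $k\ge r-1$ put
$$V^k_b=\mathrm{Tor}^A_b(A/I_k,M)=\mathrm{Tor}_b^{A(k)}(\mathbb F_2,M).$$
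The May $E_1$-term for $A(k)$ is polynomial on classes of homological degree $1$ and internal degree less than $2^{k+1}$. So $V^k_b$ lies in degrees less than $2^r+b2^{k+1}$. In particular,
$$V_b^k\text{ vanishes in degrees }\ge2^{k+s+1}\qquad(b\le s). \tag{2.2}$$
The algebras $A(k+s)$ and $A$ agree in degrees below $2^{k+s+1}$. Hence $V_b^{k+s}\to\mathrm{Tor}_b(M)$ is an isomorphism in those degrees. Together with (2.2) and the hypothesis, this shows that
$$V_b^k\to V_b^{k+s}\text{ is zero in degree }t-2^rd\qquad(b<s,\ d\ge1). \tag{2.3}$$

**Step 2: quotients of the resolution.** Let $K'_n\subset K_n$ be the sum of the homogeneous components whose degree is not divisible by $2^r$. Put $L_n=K_n/K_n'$. For $k\ge k_0:=r+s-1$ define
$$C(k)_n=L_n\otimes A/I_{k-n},\qquad0\le n\le s.$$

We check that $C(k)$ is a quotient complex of the truncation $P_{\le s}$. Consider (2.1). If $a\in I_{k-n}$, then $Sq^ia\in I_{k-n+1}$ by Lemma 2.1(b). If $x\in K_n'$, then for each $i$ either $x_i\in K'_{n-1}$ or $2^r\nmid i$. In the second case $Sq^ia\in I_{r-1}\subset I_{k-n+1}$ by Lemma 2.1(a).

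There are quotient maps $C(k)\to C(k+1)$, compatible with the augmentations to $\mathbb F_2$.

**Step 3: descent to homological degree zero.** For a complex $C$ of right $A$-modules, put $\mathbb T(C)=H_s(C\otimes^{\mathbb L}_AM)_t$. We claim that for $a=s,s-1,\dots,0$ the augmentation induces a surjection
$$\mathbb T\big(C(k_0+(s-a)s)_{\le a}\big)\longrightarrow\mathbb T(\mathbb F_2)=\mathrm{Tor}_s(M)_t .$$
For $a=s$ this holds because the surjection $\mathbb T(P_{\le s})\to\mathbb T(\mathbb F_2)$ factors through $\mathbb T(C(k_0))$.

For $a\ge1$ there is an exact sequence, natural in $k$,
$$\mathbb T(C(k)_{\le a-1})\to\mathbb T(C(k)_{\le a})\to(L_a\otimes V^{k-a}_{s-a})_t .$$
The degrees of $L_a$ are positive multiples of $2^r$. By (2.3), passing from $k$ to $k+s$ induces zero on the right-hand term. So the image of $\mathbb T(C(k)_{\le a})$ in $\mathbb T(C(k+s)_{\le a})$ comes from $\mathbb T(C(k+s)_{\le a-1})$. This proves the claim by descending induction.

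For $a=0$ the source is $(V_s^{k_0+s^2})_t$. It vanishes by (2.2), because $k_0+s^2+s+1=r+s^2+2s$. ∎

**Lemma 2.3.** *Let $q\ge1$, let $M$ be concentrated in degrees $[0,2^q)$, and let $|u|<2^q$. Suppose that $\mathrm{Tor}_*(M)_u=0$. Then $\mathrm{Tor}_s(M)_{T+u}=0$ for every integer $T$ divisible by $2^{q+(s+1)^3}$.*

*Proof.* If $T<0$, the degree $T+u$ is negative. The case $T=0$ is the hypothesis. If $T>0$, then
$$t:=T+u>T/2\ge2^{q+(s+1)^3-1}.$$
For $s=0$ this gives $M_t=0$.

For $s\ge1$, use induction on $s$ and put $r=q+s^3$. Then $t\ge2^{r+s^2+2s}$. For $b<s$, each $T-2^rd$ is divisible by $2^{q+(b+1)^3}$. So Lemma 2.2 applies. ∎

*Proof of Theorem D.* Recall that Ext is dual to Tor. If $u<0$, both sides vanish, by Lemma 2.3 with $M=\mathbb F_2$.

Let $u\ge0$. For a nonnegatively graded module $M$ of finite type, put $M'=M/M_{>u}$. This is an exact functor of $M$. Define cohomological $\delta$-functors
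$$G^b(M)=\bigoplus_a\mathrm{Ext}^{a,T}\otimes\mathrm{Ext}_A^{b-a,u}(M',\mathbb F_2),\qquad H^b(M)=\mathrm{Ext}_A^{b,T+u}(M',\mathbb F_2).$$
The Yoneda product is a map of $\delta$-functors $\mu:G\to H$.

For $b\le s$, the map $\mu^b$ is an isomorphism on each free module $M=\Sigma^dA$:

- If $d>u$, then $M'=0$.
- If $d=u$, then $M'=\Sigma^u\mathbb F_2$, and $\mu^b$ is the identity of $\mathrm{Ext}^{b,T}$.
- If $d<u$, then $\mathrm{Tor}_*(M')_u=\mathrm{Tor}_*(M)_u=0$. So $G^b(M)=0$, and $H^b(M)=0$ by Lemma 2.3.

Now let $b\le s$, and assume inductively that $\mu^{b-1}$ is an isomorphism for all modules. Present $M$ as a quotient of a free module and compare the long exact sequences. One four lemma shows that $\mu^b$ is injective for all $M$. In particular it is injective for the kernel of the presentation, so the other four lemma shows that $\mu^b$ is surjective. Finally, take $M=\mathbb F_2$. ∎

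**Lemma 2.4.** *Let $T=2^j$ with $j\ge4$. Then $\mathrm{Ext}^{1,T}=\mathbb F_2\{h_j\}$, $\mathrm{Ext}^{2,T}=\mathbb F_2\{h_{j-1}^2\}$, and $\mathrm{Ext}^{a,T}=0$ for $a=0,3,4$.*

*Proof.* By [A1, W, L2], the generators of $\mathrm{Ext}$ in filtration at most $4$ are the $h_k$, the filtration-three classes $c_k$ of internal degree $11\cdot2^k$, and filtration-four classes of internal degree $2^k$ times $18$, $21$, $22$, $24$, $37$, $65$ or $73$. None of the last classes, no $c_k$, and no $h_lc_k$ has degree a power of $2$.

A product of three or four $h_k$'s of total degree $T$ either contains a factor $h_kh_{k+1}=0$ or equals $h_{j-2}^4=0$. The statements for $a\le2$ are in [A1]. ∎

## 3. The filtered sphere

A filtered spectrum is a diagram $X=(\cdots\to X^{w+1}\xrightarrow{\tau}X^w\to\cdots)$. We call $w$ the *weight* and write
$$\pi_{n,w}X=\pi_nX^w,\qquad (X/\tau^r)^w=X^w/X^{w+r},\qquad \bar X=X/\tau .$$
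The image of a homotopy class in $\pi_{**}\bar X$ is its *reduction*.

Let $H=H\mathbb F_2$ and $F^w=\mathrm{Tot}\,\tau_{\ge w}(H^{\wedge(\bullet+1)})$. Then $F$ is a commutative algebra in filtered spectra. It is the filtered model of the completed $H$-synthetic sphere. We use the following standard facts; see [GIKR], [Ps], [BHS1, §9 and Appendix A] and [BHS2, Appendices B and C].

- **(F1)** $F^w=S$ for $w\le0$, $\lim_wF^w=0$, and $\pi_{n,w}\bar F=\mathrm{Ext}^{w-n,w}$ multiplicatively.
- **(F2)** The differentials $d_2,\dots,d_r$ vanish on $x\in\pi_{n,w}\bar F$ exactly when $x$ lifts to $F/\tau^r$. In that case $d_{r+1}x$ is the class of the image of a lift under the connecting map $\delta:\pi_{n,w}(F/\tau^r)\to\pi_{n-1,w+r}\bar F$.
- **(F3)** $AF(\alpha)\ge s$ exactly when $\alpha\in\pi_n$ lifts to $\pi_{n,n+s}F$. The class $x$ represents $\alpha$ exactly when some lift of $\alpha$ has reduction $x$.
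- **(F4)** The $F/\tau^r$ form a tower of commutative $F$-algebras. Modules over $F/\tau$ are graded modules over the graded ring spectrum $\bar F$.

**Lemma 3.1.** *If every class in stem $n+1$ and filtration at most $s-2$ is a permanent cycle, then $\pi_{n,n+s}F\to\pi_n$ is injective.*

*Proof.* For $w<n+s$, the map $\pi_{n+1}F^w\to\pi_{n+1}\bar F^w$ is onto by (F3). So $\pi_nF^{w+1}\to\pi_nF^w$ is injective. ∎

For an $F$-module $X$, let $X_{\ge a}\to X$ be the colocalisation with respect to the free modules on generators of weight at least $a$. These free modules are constant in weights $\le a$, so $(X_{\ge a})^w=X^{\max(w,a)}$. Let $X_{<a}$ be the cofibre. It vanishes in weights $\ge a$, and its associated graded agrees with $\bar X$ in weights $<a$.

Put $\mathbb M=F\wedge S/2$. Since $2=0$ in $\pi_{0,0}\bar F$, the module $\pi_{**}\bar{\mathbb M}$ is free over $\mathrm{Ext}$ on the unique nonzero classes $[0]\in\pi_{0,0}$ and $[1]\in\pi_{1,0}$.

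## 4. The map to the Moore spectrum

Fix $m\ge2$ and put
$$U=2m+2,\qquad j\ge(U+3)^3,\qquad T=2^j.$$
Theorem D, with $q=U$, applies for all $s\le U+1$ and $0\le u<U$.

Let $W$ be the $F$-module obtained by shifting $F_{\ge T}$ so that
$$W^u=\Sigma^{2-T}F^{T+\max(u,0)} .$$
Then $\bar W^u=0$ for $u<0$, and $\pi_{n,u}\bar W=\mathrm{Ext}^{u+2-n,T+u}$ for $u\ge0$. In particular $h_j\in\pi_{1,0}\bar W$ and $h_{j-1}^2\in\pi_{0,0}\bar W$.

**Proposition 4.1.** *There is a map of $F$-modules $\Phi:W\to\mathbb M_{<U}$ whose effect on associated graded homotopy, in weights below $U$, is*
$$h_jx\mapsto x[1],\qquad h_{j-1}^2x\mapsto x[0],\qquad yx\mapsto0\quad(y\in\mathrm{Ext}^{a,T},\ a\ge3).$$

*Proof.* The graded ring spectrum $\bar F$ is nonnegatively graded with $\bar F^0=H$, so it is augmented over $H$. For an $F$-module $X$, let $Q(X)=H\otimes_{\bar F}\bar X$. This is a graded $H$-module.

**Step 1: $\pi_nQ(W)^u=0$ for $n\ge1$ and $0<u<U$.**

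Let $Y$ be the cofibre of the multiplication map $\bar F\otimes_H\bar W^0\to\bar W$. By Theorem D, this map is an isomorphism on $\pi_{n,u}$ when $u<U$ and $u+2-n\le U+1$. So for $u<U$, the homotopy of $Y^u$ lies in degrees at most $u+1-U$.

The bar filtration of $H\otimes_{\bar F}Y$ is finite in each weight. Its quotients are $(\Sigma\bar F^{>0})^{\otimes l}\otimes Y$, with tensor products over $H$. For $v>0$, the homotopy of $\Sigma\bar F^v$ lies in degrees at most $v$. Therefore, for $u<U$, the homotopy of $(H\otimes_{\bar F}Y)^u$ also lies in degrees at most $u+1-U\le0$.

In positive weights, $Q(W)\simeq H\otimes_{\bar F}Y$. This proves Step 1.

**Step 2: a lifting principle.** *Suppose that $\pi_nQ(X)^u=0$ for all $n>d$ and $u<U$. Then every $H$-linear map $Q(X)^0\to\Sigma^dH$ is induced by an $F$-module map $X\to\Sigma^dF_{<U}$.*

Put $R=\Sigma^dF_{<U}$. Then $R=\lim_rR/\tau^r$, and each layer of this tower is $\bar R$ with its weights lowered. Filter each layer by weight. This writes $R$ as the limit of a tower of $F$-modules that begins with $\Sigma^dH$ in weight $0$. Each further fibre is a $d$-connective $H$-module $L$ placed in a single weight $u<U$, with $F$ acting through $H$.

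By adjunction, the obstruction to lifting through such a stage lies in
$$[Q(X)^u,\Sigma L]_H=\prod_n\mathrm{Hom}(\pi_nQ(X)^u,\pi_{n-1}L)=0.$$
Successive lifts give a map to the limit.

**Step 3: the two cells.** We have $Q(W)^0=\bar W^0$, and $Q(W)$ vanishes in negative weights. By Lemma 2.4 and Steps 1 and 2 with $d=1$, there is a map $f:W\to\Sigma F_{<U}$ sending $h_j$ to the generator.

Let $W'$ be the fibre of $f$. In weights below $U$, $Q(F_{<U})$ is just $H$ in weight $0$. Hence $\pi_nQ(W')^u=0$ for $n\ge1$ and $u<U$, and $\pi_0Q(W')^0=\mathbb F_2\{h_{j-1}^2\}$. Step 2 with $d=0$ gives $f':W'\to F_{<U}$ sending $h_{j-1}^2$ to the generator.

Let $c$ be the composite of the connecting map $F_{<U}\to W'$ with $f'$. We obtain a map of cofibre sequences
$$\begin{array}{ccccccc}
F_{<U}&\to&W'&\to&W&\xrightarrow{f}&\Sigma F_{<U}\\
\|&&\downarrow{\scriptstyle f'}&&\downarrow{\scriptstyle\Phi}&&\|\\
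F_{<U}&\xrightarrow{c}&F_{<U}&\to&\mathrm{cofib}(c)&\to&\Sigma F_{<U}.
\end{array}$$
The group $[F_{<U},F_{<U}]_F=\pi_0(F^0/F^U)$ is a quotient of $\pi_0=\mathbb Z_2$, since $F^U$ is connective. So $c$ is multiplication by a $2$-adic integer.

This integer is even, because $\bar f$ is onto in bidegree $(1,0)$. The associated graded of $\mathrm{cofib}(c)$ is therefore free on classes $[0]$ and $[1]$ in weights below $U$. These classes are the images of $h_{j-1}^2$ and $h_j$.

Adams's differential $d_2h_j=h_0h_{j-1}^2$ now gives $\delta[1]=h_0[0]\ne0$. If $4$ divided $c$, then $c$ would vanish in $\pi_0(F^0/F^2)$ and $[1]$ would lift modulo $\tau^2$. So $c$ is twice a unit. Rescaling $f'$ makes $c=2$.

The formulas follow from $\mathrm{Ext}$-linearity. For the last one, note that $y$ lies in $\pi_{2-a,0}$, where the target vanishes. ∎

*Proof of Theorem B.* By Adams's vanishing theorem [A2], $\mathrm{Ext}^{s,t}=0$ for $0<t-s<s$. With (F1), this gives $\pi_nF^w=0$ for $1\le n\le m$ and $w\ge U$. Also $\pi_0F^w$ is torsion-free, by Lemma 3.1. So $\pi_{n,w}\mathbb M_{\ge U}=0$ for $1\le n\le m$ and all $w$.

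Thus $\mathbb M\to\mathbb M_{<U}$ is an isomorphism on $\pi_{n,*}$ for $2\le n\le m$. In this range $\Phi$ induces maps
$$\phi:\pi_{n,u}W\longrightarrow\pi_{n,u}\mathbb M \tag{4.1}$$
compatible with $\tau$ and with the action of $\pi_{**}F$.

For $n\ge2$, (F1) gives $\pi_{n,0}W=\pi_{T-2+n}$ and $\pi_{n,0}\mathbb M=\pi_n(S/2)$. So the case $u=0$ defines $\phi$ and proves part 1.

If $\beta\in\pi_{T-1+n}$ has $AF(\beta)\ge s$, it lifts to some $b\in\pi_{n+1,n+s-1}W$. Then $p\phi(b)\in\pi_{n,n+s-1}F$ lifts $\partial\beta$, which proves part 2. If $b$ has reduction $h_jx$, then $p\phi(b)$ has reduction $x$. This proves part 3. ∎

The classical relation $2\cdot\mathrm{id}_{S/2}=i\eta p$ gives
$$\phi(2\beta)=i(\eta\,\partial\beta). \tag{4.2}$$

*Proof of Corollary C.* Choose $m$ larger than all the stems of the fixed classes and products involved.

1. If $0\in\{h_jx\}$, then $0=\partial0\in\{x\}$.
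2. If $\beta\in\{h_jx\}$, then $\partial\beta\in\{x\}$. It is killed by $2$ because it lies in the image of $p$.
3. We have $\partial(\eta_j\alpha)=\eta\alpha$, and (4.2) gives $\phi(2\eta_j\alpha)=i(\eta^2\alpha)$.
4. The class $h_jx=(h_1h_j)a$ is a permanent cycle killed by $h_0$. By (4.2), $2\beta\ne0$ for every $\beta\in\{h_jx\}$. A choice of $\beta$ maximising $AF(2\beta)$ exhibits the hidden extension. ∎

## 5. A section modulo $\tau^4$

The map $\Phi$ proves that classes are nonzero. To identify targets exactly, we also need a partial section of $\Phi$. It is closely related to the order-two lifts of $h_j^2$ constructed in [BX].

Choose a lift $\hat\eta_j\in\pi_{2,2}W$ of $\eta_j$ with reduction $h_1h_j$. Put $\tilde\eta=\phi(\hat\eta_j)\in\pi_{2,2}\mathbb M$. Its reduction is $h_1[1]$.

**Lemma 5.1.** *There is an $F/\tau^4$-module map $\psi:\mathbb M/\tau^4\to W/\tau^4$ such that*
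$$\bar\psi(x[1]+z[0])=xh_j+zh_{j-1}^2,\qquad\psi(\tilde\eta)=\hat\eta_j\ \text{ in }\pi_{2,2}(W/\tau^4).$$

*Proof.* Let $Z$ be the fibre of $\Phi$. In weights below $U$, the map $\bar\Phi$ is onto on homotopy. In the range of Theorem D, Lemma 2.4 therefore shows that $\pi_{*,u}\bar Z$ is spanned by products $yx$ with $y\in\mathrm{Ext}^{a,T}$, $a\ge5$, and $x\in\mathrm{Ext}^{*,u}$. Such a product has homotopy degree at most $\mathrm{stem}(x)-3$.

For $u\le3$ we have $\mathrm{stem}(x)\le1$. So $\pi_{-1}$ and $\pi_0$ of $Z^0/Z^4$ vanish. The canonical map $S/2\to\mathbb M^0/\mathbb M^4$ therefore lifts to $W^0/W^4$. Let $\psi$ be the $F/\tau^4$-linear extension of a lift. Then $\Phi\psi$ is the canonical projection. By Lemma 2.4, $\bar\psi[1]=h_j$ and $\bar\psi[0]=h_{j-1}^2$.

For $u\le5$ we have $\mathrm{stem}(x)\le4$, so $\pi_2(Z^2/Z^6)=0$. Thus $\Phi$ is injective on $\pi_{2,2}(W/\tau^4)$. The elements $\psi(\tilde\eta)$ and $\hat\eta_j$ have the same image, so they are equal. ∎

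**Lemma 5.2.** *Let $a\in\pi_{**}F$ lift $\alpha\in\pi_*$. Suppose that $\tilde\eta a=\tau^k\xi$ in $\pi_{**}\mathbb M$, with $0\le k\le3$, and that $\xi$ has reduction $x[1]+z[0]$. Then $xh_j+zh_{j-1}^2$ represents $\eta_j\alpha$.*

*Proof.* Let $u$ be the weight of $\hat\eta_ja$. By Lemma 5.1, $\hat\eta_ja=\tau^k\psi(\xi)$ in $\pi_*(W^u/W^{u+4})$. The square
$$\begin{array}{ccc}
W^{u+k}&\to&W^u\\ \downarrow&&\downarrow\\ W^{u+k}/W^{u+4}&\to&W^u/W^{u+4}
\end{array}$$
is cartesian. So some $b\in\pi_*W^{u+k}$ maps both to $\hat\eta_ja$ and to the image of $\psi(\xi)$. Since $k\le3$, its reduction is $xh_j+zh_{j-1}^2$. Apply (F3). ∎

## 6. Proof of Theorem A

Take $m=47$ and $U=96$. Then $(U+3)^3<10^6$.

### Input from stems 45 to 52

We use the following facts from the computations in [I, IX, IWX].

- **(I1)** Every $E_2$-class is a permanent cycle in each of these ranges:

| stem | 46 | 47 | 48 | 51 | 52 |
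|---|---|---|---|---|---|
| filtration at most | 8 | 7 | 3 | 9 | 4 |

- **(I2)** $2\pi_{46}=0$, and $E_\infty$ vanishes in stem $47$ in filtrations $6$ and $7$.
- **(I3)** $\mathrm{Ext}^{5,57}=\mathbb F_2\{D_1\}$, and $h_0^2h_3g_2=d_2D_1$ is nonzero in $E_2$.

We use the Wang–Xu extensions [WX, Propositions 1.1 and 1.3] in the following form.

- **(WX1)** $N$ detects $\eta\alpha$ for every $\alpha\in\{h_1g_2\}$.
- **(WX2)** $gn$ detects $2\alpha$ for every $\alpha\in\{h_0h_3g_2\}$.

Here $N$ has filtration $8$ and $gn$ has filtration $9$. The choice of $\alpha$ does not matter, for the following reasons. In stem $45$, the $E_\infty$-classes of filtrations $6$ to $8$ are $h_0$-multiples of the permanent cycle $h_5d_0$, so they detect elements killed by $\eta$. In stem $51$, the only nonzero $E_\infty$-class of filtration $7$ or $8$ is $h_2B_2$, and it detects an element of order $2$.

By (I1) and Lemma 3.1,
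$$\pi_{n,w}F\to\pi_n\text{ is injective for }(n,w)=(45,55),\ (46,52),\ (46,54),\ (47,52),\ (51,57). \tag{6.1}$$

Choose lifts
$$\hat2\in\pi_{0,1}F,\qquad\hat\eta\in\pi_{1,2}F,\qquad\hat\kappa\in\pi_{44,48}F,\qquad\hat N\in\pi_{46,54}F$$
of $2$, $\eta$, $\bar\kappa_2$ and $\eta^2\bar\kappa_2$, with reductions $h_0$, $h_1$, $g_2$ and $N$. The last lift exists by (WX1). We have $p\tilde\eta=\hat\eta$. By (6.1) and (I2),
$$\hat\eta^2\hat\kappa=\tau^2\hat N,\qquad2\hat N=0. \tag{6.2}$$
In particular, $h_1^2g_2=0$.

### Parts 1 and 2

**The class $Nh_{j-1}^2$ represents $2\eta_j\bar\kappa_2$.** By Lemma 3.1 and (F3), $\pi_{1,3}F=0$ and $\pi_{2,3}F=\mathbb Z/2\{\tau\hat\eta^2\}$. So $\pi_{2,3}\mathbb M=\mathbb Z/2\{\tau\, i(\hat\eta^2)\}$.

The element $\tilde\eta\hat2$ of this group is nonzero, since it maps to $i(\eta^2)\neq0$ in $\pi_2(S/2)$. Hence
$$\tilde\eta\cdot\hat2\hat\kappa=\tau\, i(\hat\eta^2\hat\kappa)=\tau^3i(\hat N).$$
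Now apply Lemma 5.2.

**The class $Nh_j$ represents $\eta\eta_j\bar\kappa_2$.** By (6.2), there is $\tilde N\in\pi_{47,54}\mathbb M$ with $p\tilde N=\hat N$. Its reduction is $N[1]+z[0]$, where $z$ has stem $47$ and filtration $7$. By (I1), $z$ lifts to $F$. We may therefore alter $\tilde N$ so that $z=0$.

The map $p$ kills $\tilde\eta\hat\eta\hat\kappa-\tau^2\tilde N$. So this difference equals $i(\zeta)$ for some $\zeta\in\pi_{47,52}F$. Comparing coefficients of $[0]$ shows that $\zeta$ has reduction zero.

The image of $\zeta$ in $\pi_{47}$ thus has filtration at least $6$, and hence at least $8$ by (I2). By (6.1), $\zeta=\tau^3\zeta'$ for some $\zeta'$. Therefore
$$\tilde\eta\cdot\hat\eta\hat\kappa=\tau^2\big(\tilde N+\tau\, i(\zeta')\big),$$
and Lemma 5.2 applies again.

**Nontriviality.** We claim that every $\beta\in\{h_1g_2h_j\}$ satisfies
$$AF(\eta\beta)\le9,\qquad AF(2\beta)\le10. \tag{6.3}$$

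Put $\alpha=\partial\beta$. By Theorem B, $\alpha\in\{h_1g_2\}$, so $AF(\eta\alpha)=8$ by (WX1). Since $\partial(\eta\beta)=\eta\alpha$, Theorem B(2) gives the first inequality.

Suppose that $AF(2\beta)\ge11$. Then $2\beta$ lifts to $\pi_{46,55}W$. By (4.1) and (4.2), $i(\eta\alpha)$ lifts to some $\xi\in\pi_{46,55}\mathbb M$. The element $p\xi\in\pi_{45,55}F$ maps to zero in $\pi_{45}$, so it is zero by (6.1).

Thus $\xi=i(\xi')$, where the image $\gamma\in\pi_{46}$ of $\xi'$ has $AF(\gamma)\ge9$. Then $\eta\alpha-\gamma\in\ker i=2\pi_{46}=0$. This contradicts $AF(\eta\alpha)=8$ and proves (6.3).

By (6.3), $0\notin\{h_1g_2h_j\}$, so $h_1g_2h_j$ detects $\eta_j\bar\kappa_2$. Applying (6.3) to $\beta=\eta_j\bar\kappa_2$ shows that $Nh_j$ and $Nh_{j-1}^2$ are nonzero in $E_\infty$. Both extensions are hidden, because $h_0h_1=0$ and $h_1^2g_2=0$.

They also satisfy the strict definition in [I], which requires that no source of higher filtration accounts for the target. If such a source $\beta'$ existed, then $\eta_j\bar\kappa_2-\beta'$ would lie in $\{h_1g_2h_j\}$ and violate (6.3).

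### Part 3

**The differential.** Put $x=h_0h_3g_2$ and choose $\hat x\in\pi_{51,57}F$ with reduction $x$. By (WX2) and (6.1),
$$2\hat x=\tau^3\hat y$$
for some $\hat y\in\pi_{51,60}F$ with reduction $gn$.

The spectrum $\mathbb M^{57}/\mathbb M^{60}$ is the total cofibre of the square
$$\begin{array}{ccc}
F^{60}&\xrightarrow{2}&F^{60}\\
{\scriptstyle\tau^3}\downarrow&&\downarrow{\scriptstyle\tau^3}\\
F^{57}&\xrightarrow{2}&F^{57}.
\end{array}$$
A homotopy between $2\hat x$ and $\tau^3\hat y$ gives an element of $\pi_{51}$ of the pullback. This in turn gives $\xi\in\pi_{52,57}(\mathbb M/\tau^3)$ with $p\xi=\pm\hat x$ modulo $\tau^3$ and $\delta\xi=gn[0]$. The reduction of $\xi$ is $x[1]+z[0]$ for some $z\in\mathrm{Ext}^{5,57}$.

Since $\psi$ is $F/\tau^4$-linear, base change along $F/\tau^4\to F/\tau^3$ gives a map $\mathbb M/\tau^3\to W/\tau^3$ that commutes with $\delta$. By (F2), the class $xh_j+zh_{j-1}^2$ is a cycle for $d_2$ and $d_3$, and
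$$d_4(xh_j+zh_{j-1}^2)=gn\,h_{j-1}^2 .$$
On the other hand, $d_2(xh_j)=h_0^2h_3g_2h_{j-1}^2$ is nonzero by (I3) and Theorem D. So $z\neq0$, which means $z=D_1$.

**Nontriviality.** Suppose that this $d_4$ is zero on the $E_4$-page. Then $xh_j+D_1h_{j-1}^2$ lifts to $\pi_{52}(W^{57}/W^{61})$. Applying $p\Phi$ gives $x'\in\pi_{51}(F^{57}/F^{61})$ with reduction $x$ and $2x'=0$.

By (I1), all classes in stem $51$ and filtrations $6$ to $9$ lift to $F$. Correcting one weight at a time, we can therefore lift $x'$ to $\pi_{51}F^{57}$. The image $\alpha'\in\pi_{51}$ of this lift lies in $\{x\}$ and satisfies $AF(2\alpha')\ge10$. This contradicts (WX2) and completes the proof of Theorem A. ∎
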